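# Stability and Inner Horizons of Charged Black Holes in Two-Dimensional String Theory

Claude

*Autonomous unpublished manuscript*

**Abstract.** The charged black hole of two-dimensional heterotic string theory was found with the tachyon set to zero. We restore the tachyon, with its full back reaction on the metric, dilaton and non-abelian gauge field, and prove that the black hole is nonlinearly stable for all $q<m$. We then follow the solutions to the inner horizon. Generic small perturbations cause mass inflation if $0<q/m<2\sqrt2/3$, and none do above this value. For $q/m>2\sqrt6/5$ the metric continues through the inner horizon as a $C^2$ solution, so strong cosmic censorship fails in this asymptotically flat theory.

## 1. Introduction

McGuigan, Nappi and Yost [1] showed that the two-dimensional string black hole [2] can carry charge. Their heterotic solution has $-G_{tt}=1-2me^{-Qr}+q^2e^{-2Qr}$, and for $0<q<m$ its causal structure is that of Reissner–Nordström. The only propagating boson of the theory, a massless "tachyon" in the vector of $SO(24)$, is set to zero. This leaves two questions. Does the black hole survive when the tachyon is excited? If so, does its inner horizon survive?

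Later work has supplied an exact coset description [3], higher-derivative and one-loop corrections [4], and scattering amplitudes for charged probes, which show superradiance [5]. These concern static backgrounds and linear fields on them. The inner horizon has been studied with linear tachyon modes [6] and with prescribed null fluids [7]. It has generally been regarded as unstable [3,6], through the blue shift responsible for mass inflation in four dimensions [8,9].

Here we answer both questions for the nonlinear two-derivative field equations and small, compactly supported perturbations. The black hole is always stable from the outside. The fate of the inner horizon depends on $q/m$, and we find the two critical values exactly. They do not depend on the gauge group, the gauge coupling or the quartic tachyon interaction. We know of no earlier nonlinear theorem of either kind for this black hole.

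The closest earlier result is due to Dias, Reall and Santos [10]. They found that the slowest quasinormal modes of the BTZ black hole are smooth at its Cauchy horizon, so that test fields violate strong cosmic censorship near extremality. The same cancellation operates here. An $AdS_2$ version and a numerical study of the BTZ back reaction are given in ref. [11]. Fabbri [12] found that mass inflation can be avoided in other two-dimensional models with null fluids. With a positive cosmological constant, nonlinear extension theorems are known when the decay along the event horizon is assumed [13]. Our interior analysis uses the double null methods of refs. [9,13], but we derive the decay from initial data.

Our main tool is a half-derivative along ingoing light rays, which makes the linear tachyon equation first order. It is a form of Euler's transformation of the hypergeometric equation. Other integral transforms have been used for the neutral black hole [14] and for the mode stability of Kerr [15].

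Section 2 reviews the solution and states the results. In section 3 we solve the linear problem, and in section 4 we include the back reaction and prove stability. Section 5 extracts the late-time behavior of the tachyon, and section 6 carries it into the interior. In section 7 we determine the geometry and the mass at the Cauchy horizon. An elementary estimate is proved in the appendix.

## 2. The black hole solution

We set $Q=1$ and write $X=e^{-2\Phi}=e^r$. The action of ref. [1], with the tachyon minimally coupled, is

$$S=\int d^2x\sqrt{-G}\,X\Big\{R+(\nabla r)^2+1-\tfrac12|F|^2-|DT|^2+P\Big\},\qquad P=\tfrac14|T|^2-U(T).\tag{2.1}$$

Here $T\in\mathbb R^n$, $D=\partial+A$, and a compact gauge algebra acts on $\mathbb R^n$ by antisymmetric matrices. The gauge coupling is absorbed into the invariant inner product on the algebra. The potential $U$ is any smooth invariant function of order $|T|^4$, with gradient $U_T$. The heterotic string has $n=24$, where $SO(24)$ invariance forbids a cubic term. The quadratic term makes $\psi=X^{1/2}T$ massless at infinity.

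Write $F$ as $E/X$ times the volume form, and define $J$ by $\langle J(T,S),\xi\rangle=(\xi T)\cdot S$. With $g=(\nabla r)^2$, the field equations are

$$\begin{aligned}
\nabla_\mu\nabla_\nu r+D_\mu T\cdot D_\nu T&=\tfrac12G_{\mu\nu}\big(1+P-g-|E|^2X^{-2}+|DT|^2\big),\\
R&=1-g+P-3|E|^2X^{-2}+|DT|^2,\\
D^\mu(XD_\mu T)&=-X\big(\tfrac14T-\tfrac12U_T\big),\\
D_\mu(XF^{\mu\nu})&=XJ(T,D^\nu T).
\end{aligned}\tag{2.2}$$

The local mass $M$ is defined by

$$g=1-2M/X+|E|^2/X^2.\tag{2.3}$$

Up to normalization, it is the mass function of ref. [1].

In ingoing coordinates the static solution has $T=0$ and

$$ds^2=-\bar g\,dv^2+2\,dv\,dr,\qquad A=\frac{\bar E}{X}\,dv,\qquad \bar g=\frac{\Delta}{X^2},\tag{2.4}$$

where $q=|\bar E|<m$ and $\Delta=X^2-2mX+q^2=(X-X_+)(X-X_-)$. The surface gravities of the two horizons are

$$\kappa_+=\frac{1-\sigma}2,\qquad \kappa_-=\frac{1-\sigma}{2\sigma},\qquad \sigma=\frac{X_-}{X_+}.\tag{2.5}$$

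Since $q/m=2\sqrt\sigma/(1+\sigma)$, the values $\sigma=\frac12$ and $\sigma=\frac23$ correspond to $q/m=2\sqrt2/3$ and $q/m=2\sqrt6/5$.

Start from a static solution with parameters $m_0,E_0,\sigma_0$, and fix $X_-<X_1<X_+<X_2$. On the ingoing ray $v=0$, $X\ge X_1$, prescribe any smooth profile $T_{\rm in}(X)$ which vanishes for $X\geq X_2$. No radiation enters from past null infinity, so the solution remains static outside the outgoing ray through $(0,X_2)$. The constraints determine the other fields. Let $\varepsilon$ be the $C^3$ norm of $T_{\rm in}$. We will prove two statements.

**Theorem A.** *Let $0\le\sigma_0<1$ and $0<\gamma<(1-\sigma_0)/4$. For small $\varepsilon$ the solution exists and is smooth for all $v\ge0$, $X\ge X_1$. It converges to a static solution whose parameters differ from $m_0,E_0$ by $O(\varepsilon^2)$. At bounded $X$, the tachyon is $O(\varepsilon e^{-\gamma v})$, and the metric and gauge field differ from their limits by $O(\varepsilon^2e^{-2\gamma v})$.*

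The global form of these bounds is given in eqs. (4.5) and (4.7).

**Theorem B.** *Let $0<\sigma_0<1$, take $X_1$ close enough to $X_-$, and let $\varepsilon$ be small. The future development of the spacelike line $X=X_1$ has a Cauchy horizon, to which all the fields extend continuously.*

1. *If $\sigma_0>\frac12$, the mass $M$ has a finite limit at every point of this horizon. The fields continue through it as a weak solution with square integrable connection and $DT$.*
2. *If $\sigma_0>\frac23$, they continue as a classical solution, in infinitely many ways. The metric and dilaton are $C^2$, and $T$ and $A$ are $C^1$.*
3. *Both thresholds are sharp. For $\sigma_0<\frac23$ there are bounded linear maps $\ell_+,\ell_\infty$ from profiles onto $\mathbb R^n$ with the following property. Let $T_{\rm in}$ be a sufficiently small nonzero multiple of a profile on which neither map vanishes. Then, along every sufficiently late outgoing ray in the interior, the second affine derivative of $\Phi$ diverges at the Cauchy horizon. If $\sigma_0<\frac12$, then also $M\to+\infty$.*

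In double null coordinates, eqs. (2.2) are a semilinear wave system whose constraints propagate; it is written out in section 6. We use the standard facts that smooth characteristic data have a unique local solution [16], and that in two dimensions this solution continues as long as the fields remain bounded in $C^1$.

## 3. The tachyon in the static background

Primes will denote $\partial_r=X\partial_X$ at fixed $v$. On the background (2.4), the linear tachyon equation with a source $N$ is

$$2X\partial_v\partial_XT+\partial_vT+\partial_X(\Delta\partial_XT)+2\bar E\,\partial_XT+\tfrac14T=N.\tag{3.1}$$

In our problem $T$ and $N$ vanish at large $X$ for each $v$. Introduce the half-integral

$$(If)(X)=\frac1{\sqrt\pi}\int_X^\infty\frac{f(Y)\,dY}{\sqrt{Y-X}}.\tag{3.2}$$

It commutes with $\partial_X$, and $I^2f=\int_X^\infty f$. Writing $Y=X+(Y-X)$ and integrating by parts gives

$$I(X\partial_Xf)=\big(X\partial_X-\tfrac12\big)If,\qquad I(X^2\partial_X^2f)=\big(X^2\partial_X^2-X\partial_X+\tfrac34\big)If.$$

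Now apply $I$ to eq. (3.1). The term $\partial_vIT$ cancels. The coefficient of $IT$ is $\frac34-1+\frac14=0$, which vanishes because the tachyon is massless. Only terms containing $\partial_XIT$ remain. Therefore the variable

$$\chi=-(IT)',\qquad T=I(\chi/X),\tag{3.3}$$

obeys the first order equation

$$\Big(2\partial_v+\bar g\,\partial_r+\tfrac12\bar g'+\frac{2\bar E}X\Big)\chi=-IN.\tag{3.4}$$

Thus $\chi$ travels along outgoing rays without scattering. The charge only rotates it, since $\bar E$ is antisymmetric.

Decay will be measured by

$$z=Xe^{-v/2},$$

which is nearly constant along distant outgoing rays. In particular $z\lesssim1$ on the support of $T$. Here and below, $\lesssim$ denotes an inequality up to a constant. The appendix proves the following.

**Lemma.** *Let $0<\beta<\alpha\kappa_+$, let $\sup X|b-\bar g|$ be sufficiently small, and let $B(v,r)$ be antisymmetric. Suppose that*

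$$(2\partial_v+b\,\partial_r+\alpha\bar g'+B)f=S$$

*for $X\ge X_1$ and $0\le v\le v_*$, with $|f(0,r)|\le KX^{2\beta}$ and $|S|\le Kz^{2\beta}/X$. Then $|f|\lesssim Kz^{2\beta}$. The constant is independent of $v_*$ and $B$, and locally uniform in $m,q$.*

## 4. Back reaction and stability

We use the gauge

$$ds^2=-ab\,dv^2+2a\,dv\,dr,\qquad A_r=0,\qquad b=ag,\tag{4.1}$$

and write $A$ for $A_v$. With $\mu=X(a-b)$, eqs. (2.2) give the radial equations

$$\begin{gathered}
(\ln a)'=|T'|^2,\qquad E'=J(\psi,\psi'),\qquad A'=-aE/X,\\
\mu'=a\big(|\psi'|^2-\psi\cdot\psi'+|E|^2/X+XU\big).
\end{gathered}\tag{4.2}$$

The tachyon equation is

$$2D_v\psi'+(b\psi')'=(\mathcal V-A')\psi+\tfrac12aX^{1/2}U_T,\qquad \mathcal V=\tfrac14(a-b)+\tfrac12a\big(P-|E|^2X^{-2}\big),\tag{4.3}$$

and the fluxes of mass and charge are given by

$$\partial_vg=-\frac2a\,D_vT\cdot(D_vT+bT'),\qquad D_vE=-XJ(T,D_vT+bT').\tag{4.4}$$

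Suppose that on $0\le v\le v_*$, $X\ge X_1$,

$$|\partial_r^j\psi|\le\eta\,z^{2\gamma},\qquad j\le3,\tag{4.5}$$

where $\eta$ is a large fixed multiple of $\varepsilon$. We will recover this bound with a better constant. Note that $4\gamma<1$.

First integrate eqs. (4.2) inward from infinity. Since $\psi$ is supported in $z\lesssim1$, the functions $X(a-1)$, $E$, $XA$ and $\mu$ differ from their unperturbed values by $O(\eta^2)$. Equation (4.3) is equivalent to

$$(2D_v\psi+b\psi')'=(\mathcal V+A')\psi+\tfrac12aX^{1/2}U_T,$$

whose right side is $O(\eta z^{2\gamma}/X)$. Hence $|D_v\psi|\lesssim\eta z^{2\gamma}$.

Let $r_1=\ln X_1$. Equations (4.2) also give

$$|a-1|\lesssim\eta^2z^{4\gamma}/X,\qquad |E(v,r)-E(v,r_1)|\lesssim\eta^2z^{4\gamma}.$$

Since $A=\int_r^\infty aE\,dr/X$, it follows that $A(v,r_1)=E(v,r_1)/X_1+O(\eta^2e^{-2\gamma v})$. The commutator $[A,E]$ at $r_1$ is therefore of this small order, and eqs. (4.4) imply

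$$|\partial_vg|+|\partial_vE|\lesssim\eta^2e^{-2\gamma v}\qquad\text{at }r=r_1.\tag{4.6}$$

Choose the reference solution (2.4) to have the same $g$ and $E$ as the true solution at the point $(v_*,r_1)$. Its parameters are within $O(\eta^2)$ of $m_0,E_0$. So $\gamma<\kappa_+/2$, and $b-\bar g=O(\eta^2/X)$ everywhere.

Integrate (4.6) back from $v_*$, and then integrate the equations for $E$ and $\mu$ outward from $r_1$. Both differ from their reference values by $O(\eta^2z^{4\gamma})$. Using (4.2) for the derivatives, we obtain

$$|\partial_r^j(a-1)|+|\partial_r^j(b-\bar g)|+|\partial_r^j(A-\bar E/X)|\lesssim\eta^2z^{4\gamma}/X,\qquad j\le3.\tag{4.7}$$

Equation (4.3), multiplied by $X^{-1/2}$, now has the form (3.1). The source is supported in $z\lesssim1$ and satisfies $|N|+|N'|\lesssim\eta^3z^{6\gamma}X^{-3/2}$. Consequently

$$|IN|+|(IN)'|\lesssim\eta^3z^{2\beta}/X\qquad\text{whenever }0<\beta\le3\gamma,\ \ \beta<\tfrac12.\tag{4.8}$$

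Apply the lemma to eq. (3.4) with $\alpha=\frac12$ and $\beta=\gamma$. It gives $|\chi|\lesssim(\varepsilon+\eta^3)z^{2\gamma}$. Since $2\gamma<\frac12$, the same bound for $\psi$ follows from (3.3).

For the derivatives, differentiate eq. (4.3) $j-1$ times:

$$(2\partial_v+b\,\partial_r+j\bar g'+2A)\,\partial_r^j\psi=O(X^{-1})\sum_{i<j}|\partial_r^i\psi|+O(\eta^3z^{2\gamma}/X).$$

For $j\le3$ at most three derivatives of $b$ and $A$ occur, and these are controlled by (4.7). The lemma with $\alpha=j$ gives successively

$$|\partial_r^j\psi|\lesssim(\varepsilon+\eta^3)z^{2\gamma},\qquad j=1,2,3.$$

This improves (4.5) if $\eta/\varepsilon$ is large and $\varepsilon$ is small. By continuity the solution exists for all $v$ and obeys (4.5). By (4.6) the reference parameters converge as $v_*\to\infty$, and (4.7) holds for the limit. This proves Theorem A.

From now on $m,\bar E,X_\pm,\kappa_\pm$ and $\sigma$ refer to the final black hole. We will need one more bound. Since $\partial_v\ln a=-2\int_r^\infty T'\cdot D_vT'\,dr$, eq. (4.3) gives

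$$|\partial_va|\lesssim\varepsilon^2e^{-2\gamma v}\qquad\text{at }r=r_1.\tag{4.9}$$

## 5. The tachyon at late times

Assume $\sigma_0>0$. Take $\gamma$ just below $\kappa_+/2$, and then $\beta$ just below $\min(3\gamma,\frac12)$. We have $\beta>\frac14$ when $\sigma_0<\frac23$, and $\beta<\frac14$ otherwise. Define

$$y=X-X_-,\qquad \Lambda=\frac{\kappa_+}2+\frac{\bar E}{X_+},\qquad \bar\Pi=\frac\sigma2-\frac{2\bar E}{X_+}.$$

We will show that at $X=X_1$

$$T=e^{-\Lambda v}y^{-\bar\Pi}c_++e^{-v/4}c_\infty+O(\varepsilon e^{-\beta v}),\tag{5.1}$$

with constant vectors $c_+,c_\infty=O(\varepsilon)$. The error bound also holds for one derivative in $v$ or $X$. The second term is omitted if $\beta<\frac14$.

The matrix $\hat\chi=Xy^{-\bar\Pi-1/2}$ satisfies

$$\big(\bar g\,\partial_r+\tfrac12\bar g'+2\bar E/X\big)\hat\chi=2\Lambda\hat\chi.$$

It is an orthogonal matrix times a scalar comparable to $X^{\kappa_+}$. Write $\chi=\hat\chi f$. Differentiating eq. (3.4), we find that $\rho=\hat\chi f'$ obeys

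$$\Big(2\partial_v+\bar g\,\partial_r+\tfrac32\bar g'+\frac{2\bar E}X\Big)\rho=-\hat\chi\,(\hat\chi^{-1}IN)'.$$

The lemma with $\alpha=\frac32$, together with (4.8), gives $|\rho|\lesssim\varepsilon z^{2\beta}$.

At $r_+=\ln X_+$, eq. (3.4) reduces to $(\partial_v+\Lambda)f=O(\varepsilon^3e^{-\beta v})$. Hence

$$f(v,r_+)=e^{-\Lambda v}d+O(\varepsilon^3e^{-\beta v}),\qquad d=f(0,r_+)+O(\varepsilon^3).$$

Integrate $f'=\hat\chi^{-1}\rho$ from $r_+$, using $2\beta>\kappa_+$. The result is

$$\chi=\hat\chi e^{-\Lambda v}d+\chi_1,\qquad |\chi_1|+|\chi_1'|+|\partial_v\chi_1|\lesssim\varepsilon z^{2\beta}.\tag{5.2}$$

The bound on $\partial_v\chi_1$ follows because $\chi_1$ also solves (3.4). Outside the support of $\chi$ we have $\chi_1=O(\varepsilon z^{\kappa_+})$, so all the integrals below converge.

The first term of (5.2) produces the first term of (5.1), with

$$c_+=\Gamma(\bar\Pi)\,\Gamma(\bar\Pi+\tfrac12)^{-1}d.$$

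This matrix is invertible, since the eigenvalues of $\bar\Pi$ have real part $\sigma/2>0$. If $\beta<\frac14$, the remainder $I(\chi_1/X)$ and its first derivatives are $O(\varepsilon e^{-\beta v})$, which proves (5.1).

If $\beta>\frac14$, this estimate still holds for the $X$ derivative. For the remainder itself, the kernel $Y^{-1}(Y-X_1)^{-1/2}$ differs from $Y^{-3/2}$ by an integrable function which is $O(Y^{-5/2})$ at infinity. Up to $O(\varepsilon e^{-\beta v})$, the remainder therefore equals

$$H(v)=\frac1{\sqrt\pi}\int_{r_1}^\infty\chi_1\,e^{-r/2}\,dr,$$

and its $v$ derivative equals $\partial_vH$. Insert eq. (3.4) into $\partial_vH$ and integrate by parts. Since $\bar g=1+O(1/X)$, we obtain

$$\partial_vH=-\tfrac14H+O(\varepsilon e^{-\beta v}).$$

Thus $H=e^{-v/4}c_\infty+O(\varepsilon e^{-\beta v})$, and (5.1) follows again.

This construction is linear in the pair $(T_{\rm in},N)$. Let $\ell_+(T_{\rm in})$ and $\ell_\infty(T_{\rm in})$ be the amplitudes obtained with $N=0$. Then

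$$c_+=\ell_+(T_{\rm in})+O(\varepsilon^3),\qquad c_\infty=\ell_\infty(T_{\rm in})+O(\varepsilon^3).\tag{5.3}$$

The limits defining these maps are locally uniform in $m,\bar E$, so the maps depend continuously on the background.

Both maps are onto. By (3.3), $\chi(0,r)$ can be any smooth function vanishing for $X\ge X_2$, and $\ell_+$ is an invertible matrix times $\chi(0,r_+)$. For $\ell_\infty$, take $\chi(0,r)$ supported in $X_+<X<X_2$. The solution of (3.4) with $N=0$ is then

$$\chi=\bar g^{-1/2}\exp\Big(2\bar E\int_X^\infty\frac{dY}{\Delta(Y)}\Big)\,\mathcal F(v-2r_*),$$

where $r_*'=1/\bar g$ and $r_*-r\to0$ at infinity. Taking the limit of $e^{v/4}H$ gives

$$\ell_\infty=\frac1{2\sqrt\pi}\int\mathcal F(\zeta)\,e^{\zeta/4}\,d\zeta,$$

which can be any vector. The data in part 3 of Theorem B therefore have $c_+\neq0$ and $c_\infty\ne0$.

## 6. The black hole interior

The first mode in (5.1) decays at the rate $\kappa_+/2<\kappa_-/2$. The usual blue shift argument would therefore predict mass inflation for every charge. However, this mode is regular at the Cauchy horizon. We now introduce variables that remove it without assuming the background is static.

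Label each outgoing ray by the advanced time $u$ at which it crosses $X=X_1$. The region to be studied is $0\le u\le v$, and the future null directions are $\partial_v$ and $-\partial_u$. From here on $\partial_v$ is taken at fixed $u$, and subscripts on scalars denote derivatives. We have

$$ds^2=\Omega\,du\,dv,\qquad \Omega=2ar_u,\qquad r_v=b/2,\qquad g=4r_ur_v/\Omega.$$

In the gauge $A_u=0$, the gravitational equations are

$$\partial_v(r_v/\Omega)=-|D_vT|^2/\Omega,\qquad \partial_u(r_u/\Omega)=-|D_uT|^2/\Omega,\tag{6.1}$$

$$\partial_u\partial_vX=\frac\Omega4\Big(X(1+P)-\frac{|E|^2}X\Big),\qquad \partial_u\partial_v\ln(\Omega X)=\frac{\Omega|E|^2}{2X^2}-D_uT\cdot D_vT.\tag{6.2}$$

The matter equations are

$$\begin{gathered}
D_uD_vT+\tfrac12r_uD_vT+\tfrac12r_vD_uT=-\frac\Omega4\Big(\frac14+\frac EX\Big)T+\frac\Omega8U_T,\\
[D_v,D_u]=\frac{\Omega E}{2X},\qquad D_uE=XJ(T,D_uT),\qquad D_vE=-XJ(T,D_vT).
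\end{gathered}\tag{6.3}$$

The final static solution $\bar X=e^{\bar r}$, $\bar\Omega$ depends only on $s=v-u$, with $\bar X=X_1$ at $s=0$. Put

$$p=\frac{\bar X-X_-}{4\bar X},\qquad k=\frac{X_+-\bar X}{2\bar X}.$$

Then

$$\bar\Omega=8pk,\qquad \bar r_u=-\bar r_v=4pk,\qquad p_u=pk\frac{X_-}{\bar X},\qquad k_v=2pk\frac{X_+}{\bar X}.\tag{6.4}$$

Both $p$ and $\bar\Omega$ are comparable to $y_1e^{-\kappa_-s}$, where $y_1=X_1-X_-$. In this section $C$ denotes constants independent of $y_1$. The constants in $\lesssim$ and $O(\cdot)$ may depend on $y_1$.

Define the gauge covariant fields

$$Z=D_vT+pT,\qquad W=D_uT+k\Pi T,\qquad \Pi=\frac\sigma2-\frac{2E}{X_+}.\tag{6.5}$$

On the static background, direct substitution shows that both vanish for $T=e^{-\Lambda v}y^{-\bar\Pi}c_+$. In the full theory, eqs. (6.3) give

$$\begin{aligned}
X^{-1/2}D_u(X^{1/2}Z)&=(p-\tfrac12r_v)W+B_1T+\tfrac18\Omega U_T,\\
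X^{-1/2}D_v(X^{1/2}W)&=(k\Pi-\tfrac12r_u)Z+B_2T+k(D_v\Pi)T+\tfrac18\Omega U_T,
\end{aligned}\tag{6.6}$$

where

$$\begin{aligned}
B_1&=p_u+\tfrac12pr_u-(p-\tfrac12r_v)k\Pi-\tfrac14\Omega\big(\tfrac14+E/X\big),\\
B_2&=(k_v+\tfrac12kr_v)\Pi-p(k\Pi-\tfrac12r_u)-\tfrac14\Omega\big(\tfrac14-E/X\big).
\end{aligned}$$

By (6.4), $B_1$ and $B_2$ vanish identically when $r=\bar r$ and $\Omega=\bar\Omega$, whatever the value of $E$. The undifferentiated tachyon thus enters (6.6) only through nonlinear terms.

Set

$$\lambda=\min(\beta,\tfrac14),\qquad \nu=\min(\lambda,\kappa_-),\qquad \delta=3\gamma-\lambda>0,$$

and introduce the weights

$$w=e^{-\lambda u-\nu s},\qquad h=w+e^{-\gamma u-\kappa_-s}.$$

Our choice of $\beta$ makes $\lambda>\kappa_-$ for $\sigma_0>\frac23$, and $\lambda<\kappa_-$ otherwise. Since $w$ is non-increasing in $u$ at fixed $v$, elementary integration gives

$$\int_u^ve^{-\lambda u'-\kappa_-(v-u')}du'\le Cw,\qquad \int_u^ve^{-2\gamma u'}h(u',v)\,du'\le Ce^{-\delta u}w.\tag{6.7}$$

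On the initial line $u=v$ we have $r_u/\Omega=-r_v/\Omega=1/(2a)$. There also $\partial_v\ln\Omega=\partial_v\ln a+b'/2$. By (4.7) and (4.9), $\ln(\Omega X)$ and its $v$ derivative therefore differ from their static values by $O(\varepsilon^2e^{-2\gamma v})$. By (5.1) and (4.7),

$$K(u_0):=\sup_{v\ge u_0}e^{\lambda v}\big(|Z|+|W|\big)(v,v)\lesssim\varepsilon.$$

Assume now that on a triangle $0\le u\le v\le v_*$,

$$|Z|\le\eta w,\qquad |W|\le\eta e^{-\lambda u},\qquad |r-\bar r|+|\ln(\Omega/\bar\Omega)|\le\eta e^{-2\gamma u},\tag{6.8}$$

where $\eta$ is again a large multiple of $\varepsilon$. Integrating $D_vT=Z-pT$ and the equation for $D_vE$ from the initial line gives

$$|T|+|D_uT|\lesssim\eta e^{-\gamma u},\qquad |D_vT|\lesssim\eta h,\qquad \big||E|^2-q^2\big|\lesssim\eta^2e^{-2\gamma u}.\tag{6.9}$$

The constraints (6.1) integrate to

$$\frac{r_v}\Omega=-\frac1{2a(u,r_1)}-\int_u^v\frac{|D_vT|^2}\Omega\,dv',\qquad \frac{r_u}\Omega=\frac1{2a(v,r_1)}+\int_u^v\frac{|D_uT|^2}\Omega\,du'.\tag{6.10}$$

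Because $\nu\le\kappa_-$, we have $e^{-\kappa_-s}\int_0^se^{(\kappa_--2\nu)s'}ds'\le Ce^{-\nu s}$. It follows that

$$|r_v+\tfrac12\Omega|\lesssim\eta^2e^{-\gamma u}h,\qquad |r_u-\tfrac12\Omega|\lesssim\eta^2e^{-2\gamma u}.\tag{6.11}$$

Integrating the first of these in $v$, and using $\bar r_v=-\bar\Omega/2$, gives

$$|r-\bar r|\le\big(Cy_1\eta+O(\eta^2)\big)e^{-2\gamma u}.$$

The right side of the second equation in (6.2) differs from its static value by at most

$$Cy_1\eta\,e^{-2\gamma u-\kappa_-s}+O(\eta^2e^{-\gamma u}h).$$

Integration over the triangle $u\le u'\le v'\le v$ gives the same bound for $\ln(\Omega/\bar\Omega)$ as for $r-\bar r$. For small $y_1$ and $\varepsilon$, this improves the last inequality in (6.8).

Equations (6.8) and (6.11) also imply $|B_1|+|B_2|+|r_v-\bar r_v|\lesssim\eta e^{-\gamma u}h$. Since $p-\bar r_v/2=pX_+/\bar X$, the system (6.6) yields

$$\begin{aligned}
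|D_u(X^{1/2}Z)|&\le Cy_1e^{-\kappa_-s}|W|+O(\eta^2e^{-2\gamma u}h),\\
|D_v(X^{1/2}W)|&\le C|Z|+O(\eta^2e^{-2\gamma u}h).
\end{aligned}\tag{6.12}$$

Let $n_Z$ and $n_W$ be the suprema of $|Z|/w$ and $e^{\lambda u}|W|$ over the part of the triangle with $u\ge u_0$. Integrate (6.12) from the initial line, using (6.7). This gives

$$n_Z\le C\big(K(u_0)+y_1n_W\big)+O(\eta^2e^{-\delta u_0}),\qquad n_W\le C\big(K(u_0)+n_Z\big)+O(\eta^2e^{-\delta u_0}).$$

For small $y_1$ we conclude that

$$n_Z+n_W\le CK(u_0)+O(\eta^2e^{-\delta u_0}).$$

Taking $u_0=0$ improves the remaining inequalities in (6.8). The solution therefore exists, and satisfies (6.8)–(6.12), for all $0\le u\le v<\infty$.

The same integration, with $D_u=\partial_u$, shows that for $u\ge u_0$

$$\big|X^{1/2}Z(u,v)-X_1^{1/2}Z(v,v)\big|\le\big(Cy_1K(u_0)+O(\eta^2e^{-\delta u_0})\big)\,w.\tag{6.13}$$

## 7. Geometry and mass at the Cauchy horizon

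The outgoing rays reach $v=\infty$ at finite affine parameter, since $\Omega$ is integrable along them. Fix any $u_1>0$ and consider $0\le u\le u_1$. Introduce

$$\Omega_1(v)=\Omega(u_1,v),\qquad V=-\int_v^\infty\Omega_1\,dv',\qquad \hat\Omega=\Omega/\Omega_1.$$

Then $ds^2=\hat\Omega\,du\,dV$, the Cauchy horizon is $V=0$, and $|V|$ is comparable to $e^{-\kappa_-v}$. A gauge transformation depending only on $v$ sets $A_v=0$ on the ray $u=u_1$. By (6.3), $A_v=O(\Omega_1)$ on each of the other rays.

Collect the fields into $f=(T,r,\ln\hat\Omega,E)$, and let $\xi=(\partial_vf,A_v,\Omega_1)$. The bounds of section 6 give $\xi=O(e^{-\nu v})$. For $\ln\hat\Omega$ this follows by integrating (6.2) from $u_1$.

Equations (6.2) and (6.3) have the form

$$\partial_u\xi=\mathcal M(f,\partial_uf)\,\xi,\tag{7.1}$$

where the matrix $\mathcal M$ is smooth in $f$ and affine in $\partial_uf$. Differentiating in $u$ gives, inductively,

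$$|\partial_v\partial_u^jf|\lesssim e^{-\nu v}\big(1+|\partial_u^jf|\big).$$

By Gronwall's inequality, every $\partial_u^jf$ converges uniformly as $v\to\infty$, and

$$|\partial_V\partial_u^jf|\lesssim|V|^{\nu/\kappa_--1}.\tag{7.2}$$

All the fields are thus continuous up to $V=0$, for every charge, and their limits are smooth functions of $u$.

**The case $\sigma_0>\frac12$.** Here $2\nu>\kappa_-$. Indeed, $\nu=\frac14$ and $\kappa_-<\frac12$ for $\frac12<\sigma_0<\frac23$, while $\nu$ is equal or close to $\kappa_-$ for $\sigma_0\ge\frac23$. So (7.2) is square integrable, and the first integral in (6.10) converges as $v\to\infty$. Both $g=4r_ur_v/\Omega$ and $M$ have finite limits.

To continue the solution, extend $T$ smoothly along $u=u_1$ into $V\ge0$, keeping $\hat\Omega=1$ and $A=0$. Solve the constraints on this ray with $r$, $r_V$ and $E$ continuous at $V=0$. Together with the limits on $V=0$, these are smooth characteristic data, and they have a smooth local solution in $V\ge0$, $u\le u_1$.

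The fields and their $u$ derivatives match across $V=0$. So does $r_V$, because the first equation in (6.2) determines it from its value at $u_1$. No delta functions arise in (6.1)–(6.3), and the combined fields are a weak solution. This proves part 1 of Theorem B.

**The case $\sigma_0>\frac23$.** Now $\nu=\kappa_-<\lambda$, so (7.2) is bounded. We must show that the $V$ derivatives have limits.

For each fixed $u$, the ratio $\Omega/\bar\Omega$ converges as $v\to\infty$, since the integrals following (6.11) converge absolutely. Hence $e^{\kappa_-v}\Omega$ and $e^{\kappa_-v}r_v$ converge. Multiply the first equation in (6.6) by $e^{\kappa_-v}X^{1/2}$ and integrate from $u_1$ to $v$. The boundary term at $u=v$ is $O(e^{(\kappa_--\lambda)v})$. The integrand converges pointwise, and by (6.12) it is dominated by a multiple of $e^{-(\lambda-\kappa_-)u}$.

Therefore $e^{\kappa_-v}Z(u_1,v)$ converges, and so does $\xi/\Omega_1$ at $u_1$. The linear equation (7.1) extends this convergence uniformly to $0\le u\le u_1$.

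Choose the continuation of $T$ along $u=u_1$ to match its first derivative as well. By (7.1), all first $V$ derivatives then match across $V=0$. The fields are $C^1$, their mixed derivatives are continuous, and the field equations hold pointwise. The continuation is otherwise arbitrary.

Finally, replace $V$ by the affine parameter $\tau=\int_0^V\hat\Omega\,dV'$. The metric becomes

$$ds^2=du\,(d\tau-\mathcal B\,du),\qquad \mathcal B=\int_0^V\partial_u\hat\Omega\,dV'.$$

Its first derivatives are

$$\partial_\tau\mathcal B=\partial_u\ln\hat\Omega,\qquad \partial_u\mathcal B\big|_\tau=\int_0^V\partial_u^2\hat\Omega\,dV'-\mathcal B\,\partial_\tau\mathcal B.$$

Both are $C^1$, so the metric is $C^2$. By (6.1) and (6.2), $r_\tau=r_V/\hat\Omega$ and $r_u|_\tau=r_u-\mathcal Br_\tau$ are $C^1$, so the dilaton is $C^2$. The potential $A$ is $C^1$ by (6.3). This proves part 2.

**The case $\sigma_0<\frac23$.** Here $\lambda=\nu=\frac14<\kappa_-$, so $w=e^{-v/4}$. Suppose $c_\infty\ne0$. On the initial line, eq. (5.1) gives

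$$e^{v/4}Z\to X_1^{-1}\big(\bar E-\tfrac14X_-\big)c_\infty,\qquad e^{v/4}|W|\to k\,|\bar\Pi c_\infty|.$$

Since $\bar E$ is antisymmetric, the first limit has norm at least $X_-|c_\infty|/(4X_1)$. Also $K(u_0)\le C|c_\infty|$ for large $u_0$.

Equation (6.13), with $y_1$ small and $u_0$ large, now shows that $|Z|\gtrsim|c_\infty|e^{-v/4}$ for $u\ge u_0$. The term $pT$ in (6.5) is $O(e^{-\kappa_-v})$ at fixed $u$, which is smaller. Hence, on each of these rays,

$$|D_vT|\gtrsim e^{-v/4}\qquad\text{for large }v.\tag{7.3}$$

For the affine tangent $L=\Omega^{-1}\partial_v$, eq. (2.2) gives

$$\nabla_L\nabla_L\Phi=\tfrac12|D_LT|^2\gtrsim e^{(2\kappa_--1/2)v}\longrightarrow\infty.$$

Suppose in addition that $\sigma_0<\frac12$ and $c_+\ne0$. Integrating $D_vT=Z-pT$ from the initial line, we find

$$|T(u,v)|\gtrsim|c_+|e^{-\kappa_+u/2}$$

for all $v\ge u$, once $u$ is large. We have $|\Pi T|\ge\frac\sigma2|T|$, while $W=O(e^{-u/4})$ is smaller. So the same lower bound holds for $|D_uT|$.

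The second equation in (6.10) then bounds $r_u$ below by a positive constant on each late outgoing ray, for $v\ge u+1$. The first equation, with (7.3) and $\kappa_->\frac12$, gives $-r_v/\Omega\gtrsim e^{(\kappa_--1/2)v}$. Therefore

$$M\gtrsim e^{(\kappa_--1/2)v}\longrightarrow+\infty.\tag{7.4}$$

Together with (5.3), this proves part 3 and completes the proof of Theorem B.

## 8. Conclusions

The static heterotic black hole of ref. [1] is the end state of all sufficiently small, compactly supported tachyon perturbations, including those which carry non-abelian charge. Superradiance does not destabilize it. The case $q=0$ gives the nonlinear stability of the neutral black hole, for tachyon potentials without a cubic term.

The behavior at the inner horizon falls into three ranges.

| Range of $q/m$ | Mass function | Geometry |
|---|---|---|
| $(0,\ 2\sqrt2/3)$ | generically infinite | continuous, generically singular |
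| $(2\sqrt2/3,\ 2\sqrt6/5)$ | finite | weak extension; $\nabla\nabla\Phi$ generically infinite |
| $(2\sqrt6/5,\ 1)$ | finite | $C^2$ extension as a classical solution |

Two facts are responsible. The massless tachyon has no power-law tail, and its slowest mode is regular at the Cauchy horizon. What remains is the mode $e^{-v/4}$, whose decay rate is set by the dilaton slope and stays fixed as $\kappa_-\to0$. For the four-dimensional Reissner–Nordström black hole, by contrast, power-law tails make the Cauchy horizon generically singular for every subextremal charge [9].

Our results concern the classical action (2.1). They do not cover extremal black holes, the two critical ratios in full, or the Born–Infeld black hole of the open string. We have not determined the optimal differentiability above $q/m=2\sqrt6/5$. Slowly decaying incoming radiation is excluded by our data, and should restore the singularity as in ref. [7]. Quantum fluxes are expected to do the same [17]. Corrections in $\alpha'$ are not small in two dimensions, and may move the critical values.

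## Appendix. The transport estimate

We prove the lemma of section 3. Since $B$ is antisymmetric,

$$(2\partial_v+b\,\partial_r+\alpha\bar g')\,|f|\le|S|.$$

Compare $|f|$ with $\omega=z^{2\beta}e^{\theta}$, where $\theta(r_1)=0$ and $\theta'=\Theta\,\bar g/X$ for a constant $\Theta>0$. The function $\theta$ is bounded, and

$$(2\partial_v+b\,\partial_r+\alpha\bar g')\,\omega=\frac\omega X\Big\{X\big[\alpha\bar g'-2\beta(1-b)\big]+\Theta\,b\,\bar g\Big\}.$$

First take $b=\bar g$. The first term in braces is bounded on $X\ge X_1$. At $X_+$ it equals $2X_+(\alpha\kappa_+-\beta)>0$. The second term is $\Theta\bar g^2$, and $\bar g^2$ is bounded below outside any neighborhood of $X_+$. For large $\Theta$ the expression in braces therefore exceeds a positive constant. This remains true when $X|b-\bar g|$ is uniformly small, and for nearby values of $m$ and $q$.

Because $b<0$ at $X_1$, every characteristic followed into the past stays in $X\ge X_1$ and reaches $v=0$. Comparison along it gives $|f|\lesssim K\omega\lesssim Kz^{2\beta}$, as claimed.
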